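\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\hZ}{\tfrac{1}{2}\mathbf{Z}}
\newcommand{\Homeo}{\textup{Homeo}^+}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}

\title{A short proof of simplicity for the Hyde--Lodha groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hyde and Lodha attached to each quasi-periodic labelling $\rho$ a finitely generated group $G_\rho$ of homeomorphisms of the real line, and answered a question of Rhemtulla by showing that $G_\rho$ is simple.
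We give a short proof of their theorem, assuming only basic facts about Thompson's group $F$.
The proof works for every uniformly recurrent labelling that is not periodic, and it also yields their continuum of isomorphism types.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is a question raised by Rhemtulla in $1980$.

\begin{question}
Can a nontrivial finitely generated left orderable group be simple?
\end{question}

Subgroups of $\Homeo(\R)$ are left orderable (see \cite{DNR}), and Hyde and Lodha \cite{HL} found the first examples among them.
Their group $G_\rho$ is generated by six piecewise linear homeomorphisms, which are read off from a labelling $\rho$ of $\hZ$ by the letters $a^{\pm1},b^{\pm1}$.
Finite generation is thus part of the definition, and the difficulty lies in simplicity.
Their proof of simplicity is a detailed analysis of how an element restricts to the intervals $[n,n+1]$, in which these restrictions are separated from one another by their transition points and slopes.

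Matte Bon and Triestino \cite{MBT} then introduced groups $\mathsf{T}(\varphi)$ acting on the suspension of a minimal subshift.
These are generated by an infinite family of subgroups with small supports.
Simplicity follows quickly by the method of Higman and Epstein \cite{Higman,Epstein}, and finite generation becomes a separate theorem.
The group $G_\rho$ is a proper subgroup of some $\mathsf{T}(\varphi)$, so their result does not include the theorem of \cite{HL}.
Elements of $G_\rho$ that are supported at the occurrences of a prescribed word were constructed by Hyde, Lodha, Navas and Rivas \cite{HLNR}, who used them to describe all elements of $G_\rho$.
Fedorynski and Lodha \cite{FL} later showed that $G_\rho$ is uniformly simple.
Other answers to Rhemtulla's question appear in \cite{HLR} and \cite{HLfp}, the latter being finitely presented.

We give a direct proof of the main theorem of \cite{HL}, under a weaker hypothesis on the labelling. The terms are defined in Section \ref{construction}.

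\begin{thm}\label{main}
Let $\rho$ be a quasi-periodic labelling or, more generally, a uniformly recurrent labelling that is not periodic.
Then $G_\rho$ is a finitely generated infinite simple subgroup of $\Homeo(\R)$.
\end{thm}

To obtain many examples, Hyde and Lodha enlarge $G_\rho$ to groups $G_{\rho,\alpha}$ with a real parameter $\alpha$.
Their construction makes sense with an arbitrary homeomorphism $\sigma$ of $[0,1]$ as the parameter, and our argument covers this at no extra cost.

\begin{thm}\label{many}
Let $\rho$ be as in Theorem \ref{main}.
For every $\sigma\in\Homeo([0,1])$, the group $G_{\rho,\sigma}<\Homeo(\R)$ is finitely generated and simple, and each isomorphism type occurs for only countably many $\sigma$.
In particular, the groups $G_{\rho,\alpha}$ of \cite{HL} are simple and fall into continuum many isomorphism types.
\end{thm}

\begin{cor}
Up to isomorphism, the finitely generated simple left orderable groups form a set of the cardinality of the continuum.
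\end{cor}

The idea is to avoid constructing elements supported on a prescribed family of intervals.
The group $G_\rho$ contains a copy $\cD$ of $F'$ that does not depend on $\rho$.
Given a normal subgroup $N$, we only ask that each element of $\cD$ \emph{agree} with an element of $N$ on a given family of intervals, and we ignore what happens inside the other intervals.
One commutator shows that such families exist, and a second shows that they are closed under finite unions.
Finitely many of them cover the line, and so $\cD\leq N$.
No suspension space, fragmentation lemma or description of the elements of $G_\rho$ is needed, and the elements of $N$ are used only as homeomorphisms.

Several ingredients are not new.
Lemmas \ref{H} and \ref{classes}, Proposition \ref{generation} and the identity \eqref{xi} come from \cite{HL}, as does the idea of using symmetric elements whose support avoids the image of $\Z$. We reprove all that we use.
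Lemma \ref{key} is a form of the double commutator argument of \cite{Higman,Epstein}.
Its closest relative is the first step of the simplicity proof in \cite{HLfp}, where the whole group commutes with integer translations and a normal subgroup is shown to contain a periodic copy of the derived subgroup of a Higman--Thompson group.
The argument for unions in Lemma \ref{union} is familiar from the study of subgroups of products of perfect groups, as in \cite{Ribet}, and a related computation occurs in \cite[Section 4]{HL}.

\section{Preliminaries}

Groups act on the right, and we write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$.
The \emph{support} of a homeomorphism is the set of points that it moves.
A \emph{transition point} is a fixed point that lies in the closure of the support.
The reflection $t\mapsto 1-t$ of $[0,1]$ is denoted by $\iota$.

A \emph{dyadic interval} is a nondegenerate compact interval with endpoints in $\Z[\frac12]$.
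An increasing homeomorphism between dyadic intervals is \emph{dyadic} if it is piecewise linear, has finitely many breakpoints, all in $\Z[\frac12]$, and has slopes that are powers of $2$.
The dyadic homeomorphisms of a dyadic interval $I$ form a group $F_I$, and $F=F_{[0,1]}$ is Thompson's group.
When $I\subset[0,1]$ we regard $F_I$ as a subgroup of $F$.
We use the following standard facts (see \cite[Sections 3 and 4]{CFP}).
\begin{enumerate}
\item[(F1)] Any dyadic interval can be mapped onto any other by a dyadic homeomorphism. In particular, $F_I\cong F$.
\item[(F2)] The group $F_I$ is $2$-generated. Its derived subgroup $F_I'$ is infinite and simple, and consists of the elements that are the identity near both ends of $I$.
\end{enumerate}
Consequently, every open subinterval of $I$ contains the supports of two noncommuting elements of $F_I'$.
We also fix an element
$$\tau\in F'\qquad\text{with}\qquad \tfrac14\cdot\tau=\tfrac34.$$
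It does not commute with $\iota$, since otherwise it would exchange $\frac14$ and $\frac34$.

Following \cite{HL}, let $c\in F$ have support $(0,\frac14)$ and move each point of its support to the right.
Put $\nu_1=c\,c^{\iota}$, which commutes with $\iota$, and let $\nu_2,\nu_3$ generate $F_{[\frac1{16},\frac{15}{16}]}$.
Set $H=\langle\nu_1,\nu_2,\nu_3\rangle$.

\begin{lem}\label{H}
$H$ contains $F'$.
\end{lem}

\begin{proof}
A large power of $\nu_1$ carries any given compact subset of $(0,1)$ into $[\frac1{16},\frac{15}{16}]$.
So each element of $F'$ is conjugated into $\langle\nu_2,\nu_3\rangle$ by a power of $\nu_1$.
\end{proof}

\section{The construction}\label{construction}

A \emph{labelling} is a map $\rho:\hZ\to\{a,a^{-1},b,b^{-1}\}$ that takes the values $a^{\pm1}$ on $\Z$ and the values $b^{\pm1}$ on $\frac12+\Z$.
A \emph{block} is a finite set of consecutive points of $\hZ$.
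Reading the labels of a block from left to right gives a \emph{subword} of $\rho$.
We say that $\rho$ is:
\begin{enumerate}
\item \emph{uniformly recurrent} if each subword occurs within every sufficiently long block;
\item \emph{quasi-periodic} if it is uniformly recurrent and, for each subword $w_1\cdots w_k$, the word $w_k^{-1}\cdots w_1^{-1}$ is also a subword;
\item \emph{periodic} if there is an integer $n>0$ with $\rho(x+n)=\rho(x)$ for all $x\in\hZ$.
\end{enumerate}

\begin{lem}\label{aperiodic}
Quasi-periodic labellings exist, and none of them is periodic.
\end{lem}

\begin{proof}
Give $x$ the label $a$ or $b$ if the fractional part of the irrational number $\sqrt2(x+\frac14)$ is less than $\frac12$, and the label $a^{-1}$ or $b^{-1}$ otherwise.
Fix a block, and let $n$ range over $\Z$.
If $\sqrt2\,n$ is close enough to an integer, then $\rho(x+n)=\rho(x)$ on the block.
If $\sqrt2(n+\frac12)$ is close enough to an integer, then $\rho(n-x)=\rho(x)^{-1}$ on the block.
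Integers of both kinds occur with bounded gaps, so $\rho$ is quasi-periodic.

Now suppose that a quasi-periodic labelling $\rho$ has period $n$.
The inverse of the word on $\hZ\cap[0,n]$ is a subword, so for some $m\in\hZ$ we have $\rho(m-x)=\rho(x)^{-1}$ on this block.
By periodicity this holds for all $x\in\hZ$.
Taking $x=0$ shows that $m\in\Z$, and taking $x=\frac m2$ gives a contradiction.
\end{proof}

\begin{defn}
Let $\rho$ be a labelling. For $x\in\hZ$, let $\phi_x$ be the isometry from $[0,1]$ onto $[x-\frac12,x+\frac12]$ that is increasing if $\rho(x)\in\{a,b\}$ and decreasing otherwise.
Define injective homomorphisms
$$\lambda,\pi:\Homeo([0,1])\to\Homeo(\R)$$
by letting $\lambda(f)$ act as $\phi_x^{-1}f\phi_x$ on $[x-\frac12,x+\frac12]$ for each $x\in\frac12+\Z$, and letting $\pi(f)$ do the same for each $x\in\Z$.
The Hyde--Lodha group is
$$G_\rho=\langle\lambda(H),\pi(H)\rangle=\langle\lambda(\nu_i),\pi(\nu_i)\mid i=1,2,3\rangle.$$
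\end{defn}

Call $g\in\Homeo(\R)$ \emph{symmetric} if it commutes with every isometry of $\R$ that preserves $\Z$.
A symmetric homeomorphism fixes $\hZ$ pointwise, and each increasing homeomorphism of $[0,\frac12]$ has a unique symmetric extension.

\begin{lem}\label{symmetric}
Let $g$ be the symmetric extension of an element of $F_{[0,\frac12]}$.
If $g$ is the identity near $0$, then $g\in\lambda(F')$. If $g$ is the identity near $\frac12$, then $g\in\pi(F')$.
\end{lem}

\begin{proof}
The maps $\phi_x$ with $x\in\frac12+\Z$ differ by isometries that preserve $\Z$.
Hence $f=\phi_xg\phi_x^{-1}\in F$ does not depend on $x\in\frac12+\Z$, and $g=\lambda(f)$.
If $g$ is the identity near $0$, then $f\in F'$ by (F2).
The second statement is proved in the same way, with $x\in\Z$.
\end{proof}

\begin{prop}\label{generation}
For every labelling, $G_\rho=\langle\lambda(F'),\pi(F')\rangle$.
\end{prop}

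\begin{proof}
Lemma \ref{H} gives one inclusion. For the other, note that $\nu_2,\nu_3\in F'$.
Since $\nu_1$ commutes with $\iota$, both $\lambda(\nu_1)$ and $\pi(\nu_1)$ are symmetric.
The first is the identity near $\frac12$ and the second near $0$, so $\lambda(\nu_1)\in\pi(F')$ and $\pi(\nu_1)\in\lambda(F')$.
\end{proof}

\section{The core of the argument}

Let $\cD$ be the group of symmetric extensions of the elements of $F_{[0,\frac12]}'$.
It is infinite and simple, and Lemma \ref{symmetric} gives
$$\cD\leq\lambda(F')\cap\pi(F').$$
Both theorems rest on the following statement, which is proved in Section \ref{proof}.

\begin{prop}\label{mainprop}
Let $\rho$ be uniformly recurrent and not periodic.
Let $B$ be any group with $F'\leq B\leq\Homeo([0,1])$, and put $G=\langle\lambda(B),\pi(B)\rangle$.
Then every nontrivial normal subgroup $N$ of $G$ contains $\cD$.
\end{prop}

\begin{cor}\label{containsG}
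In this situation, $N$ contains $G_\rho$.
\end{cor}

\begin{proof}
The simple groups $\lambda(F')$ and $\pi(F')$ both meet $N$ nontrivially, so they lie in $N$.
They generate $G_\rho$ by Proposition \ref{generation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{aperiodic}, $\rho$ is not periodic in either case.
The group $G_\rho$ has six generators and contains the infinite group $\cD$.
It is simple by Corollary \ref{containsG} with $B=H$.
\end{proof}

\section{Proof of Proposition \ref{mainprop}}\label{proof}

Fix $\rho$, $B$, $G$ and $N$ as in the proposition.
An \emph{edge} is an interval $[y,y+\frac12]$ with $y\in\hZ$.
A set $X$ of edges is \emph{relatively dense} if all edges lie within a bounded distance of $X$.
We write $\|t\|$ for the distance from $t$ to $\Z$.
This function maps each edge isometrically onto $[0,\frac12]$, and in this coordinate an element of $\cD$ acts in the same way on every edge.

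\begin{lem}\label{classes}
Let $g\in G$. The edges can be partitioned into finitely many relatively dense sets, called \emph{$g$-classes}, with the following property.
Any two edges in the same class have the form $e$ and $e+n$, where $n\in\Z$ and
$$(t+n)\cdot g=t\cdot g+n\qquad\text{for all }t\in e.$$
\end{lem}

\begin{proof}
Write $g=g_1\cdots g_k$ with $g_i\in\lambda(B)\cup\pi(B)$, and let $n\in\Z$.
Each $g_i$ moves points by at most $1$, and satisfies $(t+n)\cdot g_i=t\cdot g_i+n$ provided that $\rho(x+n)=\rho(x)$ whenever $|x-t|\leq\frac12$.
By induction, $(t+n)\cdot g=t\cdot g+n$ provided that $\rho(x+n)=\rho(x)$ whenever $|x-t|\leq k$.

Sort the edges $[y,y+\frac12]$ according to the word on the block $\hZ\cap[y-k,y+k+\frac12]$.
There are finitely many such words, and each occurs with bounded gaps.
Two occurrences of a word differ by an integer, because the letters $a^{\pm1}$ sit exactly on $\Z$.
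\end{proof}

Let $\cP$ be the subgroup of $G$ that fixes $\hZ$ pointwise. It contains $\cD$ and preserves every edge.
For a set $X$ of edges, let $\cP_X$ be the normal subgroup of $\cP$ consisting of the elements that act trivially on each edge in $X$.

\begin{defn}
A set $X$ of edges is \emph{controlled} if $\cD\leq N\cP_X$.
\end{defn}

If $X$ is controlled, then each element of $\cD$ agrees on the edges in $X$ with some element of $N$.
When $X$ consists of all edges, $\cP_X$ is trivial.
So our goal is to show that the set of all edges is controlled.

\begin{lem}\label{union}
Let $X$ and $Y$ be sets of edges.
\begin{enumerate}
\item If $N\cP_X$ contains a nontrivial element of $\cD$, then $X$ is controlled.
\item If $X$ and $Y$ are controlled, then so is $X\cup Y$.
\end{enumerate}
\end{lem}

\begin{proof}
The subgroup $\cD\cap N\cP_X$ is normal in the simple group $\cD$, which gives (1).
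For (2), we have $[\cP_X,\cP_Y]\leq\cP_X\cap\cP_Y=\cP_{X\cup Y}$, and therefore
$$\cD=[\cD,\cD]\leq[N\cP_X,N\cP_Y]\leq N\cP_{X\cup Y}.\qedhere$$
\end{proof}

For $g\in G$, let $X(g)$ be the set of edges that contain a point $t$ with $\|t\cdot g\|\neq\|t\|$.
By Lemma \ref{classes}, it is a union of $g$-classes.

\begin{lem}\label{key}
If $g\in N$, then $X(g)$ is controlled.
\end{lem}

\begin{proof}
By Lemma \ref{union}(2), it is enough to show that the $g$-class $Y$ of an edge $e\in X(g)$ is controlled.
The set $E=\{\|x\cdot g\|\mid x\in\hZ\}$ is finite by Lemma \ref{classes}.
The condition $\|t\cdot g\|\neq\|t\|$ is open, so it holds at some interior point $t_0$ of $e$ with $\|t_0\|\notin E$.
Take an open interval $J\subset(0,\frac12)$ around $\|t_0\|$, and put $U=\{t\in\R\mid\|t\|\in J\}$.
If $J$ is small enough, then $g$ maps both $\hZ$ and $U\cap e$ into the complement of $U$.
As $U$ is invariant under integer translations, the same holds for $U\cap e'$ for every $e'\in Y$.

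Choose noncommuting $u,v\in\cD$ supported in $U$, and let $\tilde u=gug^{-1}$.
This element fixes every point that $g$ maps outside $U$.
Hence $\tilde u\in\cP$, and on each edge in $Y$ the supports of $\tilde u$ and $v$ are disjoint.
Thus $[\tilde u,v]\in\cP_Y$.
Since $\tilde u$ and $u$ are equal modulo $N$, we obtain
$$1\neq[u,v]\in N\cP_Y,$$
and Lemma \ref{union}(1) applies.
\end{proof}

\begin{lem}\label{nonempty}
There is a $g\in N$ with $X(g)\neq\emptyset$.
\end{lem}

\begin{proof}
If $X(g)=\emptyset$, then $g$ preserves the function $\|\cdot\|$, and being increasing it is an integer translation.
Suppose that $N$ consists of integer translations, and let $g\in N$ be the translation by $n>0$.
The commutators $[g,\lambda(\tau)]$ and $[g,\pi(\tau)]$ lie in $N$ and fix $0$ and $\frac12$ respectively, so they are trivial.
Since $\tau\neq\tau^\iota$, this forces $\rho(x+n)=\rho(x)$ for all $x$. But $\rho$ is not periodic.
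\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}]
By Lemmas \ref{classes}, \ref{key} and \ref{nonempty}, there is a relatively dense controlled set $X$.
Choose $u\in\cD$ with a transition point at $\frac14$, and hence at the midpoint of every edge.
Some $h\in N$ agrees with $u$ on the edges in $X$, so the midpoints of these edges are transition points of $h$.

The midpoints of two adjacent edges are the images of $\frac14$ and $\frac34$ under some $\phi_x$.
Hence either of them is carried to the other by one of the four elements $\lambda(\tau)^{\pm1},\pi(\tau)^{\pm1}$.
As $X$ is relatively dense, the products of boundedly many of these elements form a finite set $W\subset G$ with the following property: the midpoint of any edge $e$ is the image, under some $w\in W$, of the midpoint of an edge in $X$.

The midpoint of $e$ is then a transition point of $h^w$.
So $h^w$ sends some point of $e$ to a different point of $e$, and $e\in X(h^w)$.
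Thus every edge lies in one of the finitely many sets $X(h^w)$ with $w\in W$.
By Lemmas \ref{key} and \ref{union}(2), the set of all edges is controlled, that is, $\cD\leq N$.
\end{proof}

\section{Continuum many isomorphism types}

In this section we prove Theorem \ref{many}.
Fix disjoint intervals $J<I<K$ inside $(0,1)$, each of the form $[\frac{p}{2^q},\frac{p+1}{2^q}]$ with $p,q\in\Z$.
For $\sigma\in\Homeo([0,1])$, let $\sigma_I$ be the copy of $\sigma$ on $I$ given by the increasing affine map $[0,1]\to I$, extended by the identity.
Define $\sigma_J$ and $\sigma_K$ likewise.

\begin{defn}
We set
$$\xi_\sigma=\sigma_J^{-1}\sigma_I,\qquad H_\sigma=\langle H,\xi_\sigma\rangle,\qquad G_{\rho,\sigma}=\langle\lambda(H_\sigma),\pi(H_\sigma)\rangle.$$
For each $\alpha\in(0,1)\setminus\Z[\frac12]$, fix a piecewise linear $f_\alpha\in\Homeo([0,1])$ with slope $\alpha$ at $0$.
The group $G_{\rho,\alpha}$ of \cite{HL} is obtained by taking $\sigma=f_\alpha$.
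\end{defn}

\begin{lem}\label{countable}
Let $B$ be a finitely generated group with $F'\leq B\leq\Homeo([0,1])$, and let $\Gamma$ be a countable group.
Then $\langle B,\xi\rangle$ embeds in $\Gamma$ for only countably many $\xi\in\Homeo([0,1])$.
\end{lem}

\begin{proof}
For each such $\xi$ choose an embedding $\theta$.
There are countably many possibilities for the pair $(\theta\restriction B,\theta(\xi))$, and this pair determines for which $f,g\in F'$ the relation $[f^\xi,g]=1$ holds.
It remains to see that these relations determine $\xi$.

If $\xi\neq\eta$, take an open interval $U$ with $U\cdot\xi\cap U\cdot\eta=\emptyset$ and a nontrivial $f\in F'$ supported in $U$.
Then take an open interval $V\subset U\cdot\xi$ that $f^\xi$ moves off itself, and a nontrivial $g\in F'$ supported in $V$.
This element commutes with $f^\eta$ but not with $f^\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
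The group $G_{\rho,\sigma}$ is generated by $G_\rho$, $\lambda(\xi_\sigma)$ and $\pi(\xi_\sigma)$, so it is finitely generated.
By Corollary \ref{containsG} with $B=H_\sigma$, a nontrivial normal subgroup $N$ contains $G_\rho$.
Using (F1), choose $f_1\in F'$ that fixes $J$ pointwise and maps $I$ affinely onto $K$.
Choose also $f_2\in F'$ that maps $I$ and $K$ affinely onto $J$ and $I$ respectively.
Then
\begin{equation}\label{xi}
[\xi_\sigma,f_1]^{f_2}=(\sigma_I^{-1}\sigma_K)^{f_2}=\xi_\sigma.
\end{equation}
Since $\lambda(f_1),\pi(f_1)\in N$, it follows that $\lambda(\xi_\sigma),\pi(\xi_\sigma)\in N$. Hence $G_{\rho,\sigma}$ is simple.

The map $\sigma\mapsto\xi_\sigma$ is injective, and $\lambda$ embeds $\langle H,\xi_\sigma\rangle$ in $G_{\rho,\sigma}$.
By Lemma \ref{countable} with $B=H$, each isomorphism type occurs for only countably many $\sigma$.
The maps $f_\alpha$ are pairwise distinct, so the groups $G_{\rho,\alpha}$ have continuum many isomorphism types.
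\end{proof}

\begin{remark}
The definition in \cite{HL} allows $f_\alpha$ to be replaced by any piecewise linear $\sigma$ with $\langle F,\sigma\rangle\cong\langle F,f_\alpha\rangle$.
By Lemma \ref{countable} with $B=F$, a given $\sigma$ can serve for only countably many $\alpha$.
So Theorem \ref{many} holds however these choices are made.
\end{remark}

\end{document}
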